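\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\matr}[1]{\mathbf{#1}}
\newcommand{\vect}[1]{\mathbf{#1}}
\newcommand{\set}[1]{\mathcal{#1}}
\newcommand{\GF}[1]{\mathbb{F}_{#1}}
\newcommand{\defeq}{\triangleq}
\newcommand{\PL}{\mathbb{P}^1(\GF{q})}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\iX}{\mathsf{X}}
\newcommand{\iY}{\mathsf{Y}}
\newcommand{\va}{\vect{a}}
\newcommand{\vc}{\vect{c}}
\newcommand{\vd}{\vect{d}}
\newcommand{\ve}{\vect{e}}
\newcommand{\vk}{\vect{k}}
\newcommand{\vx}{\vect{x}}
\newcommand{\vy}{\vect{y}}
\newcommand{\cU}{\set{U}}
\newcommand{\cP}{\set{P}}
\newcommand{\cQ}{\set{Q}}
\newcommand{\cT}{\set{T}}

\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
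\newtheorem{Example}[Lemma]{Example}
\newenvironment{Proof}{\noindent\emph{Proof:}}{\hfill$\square$\medskip}

\begin{document}

\title{Uniqueness of Universally Decodable Codes\\ over Arbitrary Alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A universally decodable code of block length $n \geq 2$ over an alphabet of size
$b$ has at most $b+1$ channels. When $b$ is a prime power, matrices built from
Pascal's triangle attain this bound. We prove a converse that assumes neither
linearity nor any structure on the alphabet. Suppose that a code attains the
bound, and that $n \geq 5$ if $b$ is even and $n > p(b+1)$ if $b$ is odd, where
$p$ is the least prime divisor of $b$. Then $b$ is a prime power and the code is
the Pascal code, up to renaming of messages and symbols. In particular, a
$(0,b)$-sequence in base $b$ exists if and only if $b$ is a prime power, and it
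is then essentially unique. We also determine the universally decodable matrices
with $q+1$ channels for all $n$ and $q$. They are equivalent to the Pascal
matrices unless $q \geq 8$ is even and $n \in \{3,4\}$, and we describe the
exceptions. The main tool is a counting argument that recovers the identity
$(\iX-\beta)^p = \iX^p - \beta^p$ before any field is available.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $L$, $n$, and $b \geq 2$ be positive integers and write
$[M] \defeq \{0,\ldots,M-1\}$. In the model of Tavildar and
Viswanath~\cite{TV} for slow fading, one of $b^n$ messages is encoded into $L$
words of length $n$ over an alphabet of size $b$. Each word is sent over its own
channel, and channel $\ell \in [L]$ delivers only the first $k_\ell$ symbols.
The code is \emph{universally decodable} if the message can be recovered
whenever $k_0 + \cdots + k_{L-1} \geq n$. If the alphabet is a field $\GF{q}$
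and the words are $\matr{A}_\ell \cdot \vect{u}$ for a message
$\vect{u} \in \GF{q}^n$, then $\matr{A}_0,\ldots,\matr{A}_{L-1}$ are called
$(L,n,q)$-universally decodable matrices (UDMs).

Vontobel and Ganesan~\cite{VG05,GV07} used Pascal's triangle to construct
$(L,n,q)$-UDMs for all $n$ and all $L \leq q+1$. Equivalent objects had been
found by Faure~\cite{Faure} and Niederreiter~\cite{Nie} as $(0,n,L)$-nets, and
by Rosenbloom and Tsfasman~\cite{RT} as codes for the $m$-metric. For $n \geq 2$
no code, linear or not, has more than $b+1$ channels~\cite{Nie}, so the number
of channels cannot be improved.

Two questions remain about codes with $b+1$ channels. The first concludes
\cite{VG05}: is there any construction that is really different from the Pascal
one? The second is whether $b$ has to be a prime power. The closest earlier
results that we know of concern the first question and assume linearity.
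Vontobel and Ganesan~\cite{VG06} proved a uniqueness property of their
construction as an extension of a Reed--Solomon code. Hofer and
Suzuki~\cite{HS} showed that $(3,n,2)$-UDMs are unique up to the obvious
modifications. As for the second question, a code with $b+1$ channels contains
an affine plane of order $b$, so results such as the Bruck--Ryser
theorem~\cite{BR} exclude some values of $b$. It is a well-known open problem
whether the order of a finite plane must be a prime power.

In this paper we answer both questions for every $b$ once $n$ exceeds an
explicit bound, and we answer the first one for linear codes of every block
length. The Pascal construction turns out to be the only one: the field is
determined by the decoding condition.

It is instructive to compare this with maximum-distance separable (MDS) codes,
where each channel carries a single symbol. The possible lengths of linear MDS
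codes are the subject of the MDS conjecture; see~\cite{CH} for recent work. The
classification of those of length $q+1$ is a separate problem, and Glynn's
code~\cite{Glynn} shows that they need not be Reed--Solomon codes even for odd
$q$. Our proof depends on the later symbols in each channel, and it makes no
claim about MDS codes in general.

Sec.~\ref{sec:udc} defines the codes and gives two families of examples.
Sec.~\ref{sec:modify} treats isomorphisms and shows how they can be glued
together. The main theorem and its consequences are in Sec.~\ref{sec:main}, and
Sec.~\ref{sec:concl} says what is left open. The longer proofs are in
Sec.~\ref{sec:proofs}, and the results from finite geometry that we use are
stated in Sec.~\ref{sec:geometry}.

\section{Universally Decodable Codes}
\label{sec:udc}

A \emph{type} is a vector $\vk = (k_0,\ldots,k_{L-1})$ of non-negative integers.
We put $|\vk| \defeq \sum_\ell k_\ell$ and compare types componentwise. The
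$\ell$-th unit vector is $\ve_\ell$. Throughout, $L \geq 3$.

\begin{Definition}
Let $\Sigma$ be a set of size $b$. An \emph{$(L,n,b)$-universally decodable
code} (UDC) is a set $\cU$ of $b^n$ messages, together with words
$\vx_\ell(u) \in \Sigma^n$ for $u \in \cU$ and $\ell \in [L]$, with the
following property. For every type $\vk$ with $|\vk| = n$, the first $k_\ell$
symbols of the words $\vx_\ell(u)$, $\ell \in [L]$, together determine $u$. The
code is \emph{linear} if it is given by UDMs.
\end{Definition}

Reading the words as base-$b$ expansions, an $(L,n,b)$-UDC is the same as a
$(0,n,L)$-net in base $b$, truncated to $n$ digits.

The \emph{agreement} $\va(u,v)$ of two messages is the type whose $\ell$-th
entry is the length of the longest common prefix of $\vx_\ell(u)$ and
$\vx_\ell(v)$. Thus $|\va(u,v)| \leq n-1$ for $u \neq v$. We write
$u \sim_{\vk} v$ if $\va(u,v) \geq \vk$. For $|\vk| \leq n$ the classes of this
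equivalence relation are the \emph{cells} of type $\vk$ and \emph{dimension}
$n - |\vk|$. Cells of dimension $1$, $2$, and $n-1$ are called \emph{lines},
\emph{planes}, and \emph{hyperplanes}. We will use the following facts freely.

\begin{itemize}
\item If $|\vk| \leq n$, then every choice of prefixes of lengths $k_\ell$ is
shared by exactly $b^{n-|\vk|}$ messages. For $|\vk| = n$ this holds because an
injection between two sets of size $b^n$ is a bijection, and the other cases
follow by summation.

\item A cell of type $\vk$ and dimension $m \geq 1$ is an $(L,m,b)$-UDC: skip
$k_\ell$ symbols in channel $\ell$ and keep the next $m$. When we work inside a
cell, we measure types relative to it.

\item If $L = b+1$, then a plane of type $\vk$ is an affine plane of order $b$.
Its parallel class of \emph{direction} $\ell$ consists of the lines of type
$\vk + \ve_\ell$ in it. Two messages in a plane therefore lie on a line, so
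$|\va(u,v)| \neq n-2$ whenever $u \neq v$.

\item Let $1 \leq m < n$. Any two $m$-dimensional cells are joined by a chain of
$m$-dimensional cells in which neighbors lie in a common cell of dimension
$m+1$. For cells through the same message, move one unit of the type at a time.
Any two messages are joined by a chain of intersecting $m$-dimensional cells, by
induction on $n$, because hyperplanes of types $\ve_0$ and $\ve_1$ always meet.
\end{itemize}

\begin{Example}[Pascal codes]
\label{ex:pascal}
Let $L = q+1$ and let $\beta : [L] \to \PL = \GF{q} \cup \{\infty\}$ be a
bijection. The messages of $\cP_n(\beta)$ are the polynomials in $\GF{q}[\iX]$
of degree less than $n$. Channel $\ell$ carries the Taylor coefficients at
$\beta_\ell$, or the coefficients from $\iX^{n-1}$ downwards if
$\beta_\ell = \infty$. This is the code of~\cite{VG05}. For $u \neq v$, the
$\ell$-th entry of $\va(u,v)$ is the order of vanishing of $u-v$ at
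$\beta_\ell$, where the order at $\infty$ is $n-1-\deg(u-v)$.
\end{Example}

\begin{Example}[Twisted codes]
\label{ex:twisted}
Let $U \defeq \langle 1,\iX \rangle$ and $W \defeq \langle 1,\iY \rangle$ over
$\GF{q}$, and take as messages the polynomials
$f = f_0 + f_1\iX + f_2\iY + f_3\iX\iY$. Given bijections
$\alpha,\lambda : [q+1] \to \PL$, put $\xi_\ell \defeq \iX - \alpha_\ell$ and
$\eta_\ell \defeq \iY - \lambda_\ell$, where $\iX-\infty$ and $\iY-\infty$ are
read as $1$. Consider a linear encoder for which the first one, two, and three
symbols in channel $\ell$ vanish exactly on
\begin{equation}
\label{eq:flag}
  \xi_\ell W + U \eta_\ell, \qquad U\eta_\ell, \qquad
  \langle \xi_\ell\eta_\ell \rangle,
\end{equation}
respectively. The first of these conditions says that $f$ vanishes at
$(\alpha_\ell,\lambda_\ell)$.

Now let $q = 2^h$ and $\sigma = 2^s$ with $1 \leq s \leq h$ and $\gcd(s,h) = 1$.
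The choice $\alpha = \beta$, $\lambda = \beta^\sigma$ defines the
\emph{twisted code} $\cQ_\sigma(\beta)$. Its matrices can be taken to be
\[
  \matr{A}_\ell =
  \begin{pmatrix} 1 & \beta_\ell^\sigma \\ 0 & 1 \end{pmatrix}
  \otimes
  \begin{pmatrix} 1 & \beta_\ell \\ 0 & 1 \end{pmatrix}
\]
for finite $\beta_\ell$, and the anti-diagonal matrix for $\beta_\ell = \infty$.
Substituting $\iY = \iX^2$ shows that $\cQ_2(\beta) = \cP_4(\beta)$.

These codes are universally decodable. Indeed, a non-zero $f$ of rank one is a
multiple of some $\xi_i\eta_j$, and then $\va(f,0) = \ve_i + 2\ve_j$. If $f$ has
rank two, then $\va(f,0)$ has entries at most $1$, and its non-zero entries
correspond to the solutions of $t^\sigma = \mu(t)$ for a M\"obius map $\mu$. If
there are three solutions, a change of coordinates moves them to $0,1,\infty$.
Then $\mu$ is the identity, and $t^\sigma = t$ has no further solution. In both
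cases $|\va(f,0)| \leq 3$.
\end{Example}

\section{Modifying and Gluing Codes}
\label{sec:modify}

An \emph{isomorphism} between two $(L,n,b)$-UDCs is a bijection between their
messages that preserves $\va(\cdot,\cdot)$. Each $\vx_\ell$ is a bijection onto
$\Sigma^n$. So isomorphic codes differ only by a renaming of the messages and by
a renaming of each symbol that may depend on the earlier symbols in the same
channel. This is Owen's scrambling~\cite{Owen}.

We call a code \emph{Pascal} if it is isomorphic to some $\cP_n(\beta)$. Each
$m$-dimensional cell of $\cP_n(\beta)$, $m \geq 1$, is isomorphic to
$\cP_m(\beta)$: translate it to the origin and divide by the common factor.
Replacing $\beta$ by $g \circ \beta$ with $g \in \mathrm{P\Gamma L}_2(q)$ gives
an isomorphic code, both for $\cP_n(\beta)$ and for $\cQ_\sigma(\beta)$.

A plane is Pascal exactly when it is Desarguesian. By the fundamental theorem of
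affine geometry, it then determines the orbit $[\beta]$ of $\beta$ under
$\mathrm{P\Gamma L}_2(q)$. We call this orbit the \emph{class} of the plane. All
planes of $\cP_n(\beta)$ have class $[\beta]$.

\begin{Lemma}
\label{lem:rigid}
Let $\cU$ be a linear $(q+1,n,q)$-UDC with $n \geq 2$.
\begin{itemize}
\item[(a)] Two isomorphisms onto $\cU$ that agree on a line are equal.
\item[(b)] The automorphisms of $\cU$ are the maps $u \mapsto cu+v$ with
$c \neq 0$.
\item[(c)] Let two codes be isomorphic to $\cU$. Every isomorphism between a
cell of the first and a cell of the second, of the same type and of dimension at
least $2$, extends uniquely to an isomorphism of the codes.
\item[(d)] An isomorphism from $\cU$ to another linear code that maps $0$ to $0$
is semilinear.
\end{itemize}
\end{Lemma}

\begin{Proof}
The collineations of the affine plane over $\GF{q}$ that preserve every
direction are the maps $u \mapsto cu+v$. Hence an automorphism of $\cU$ that
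fixes a line pointwise also fixes pointwise every plane containing that line.
The chains of Sec.~\ref{sec:udc} show that it is the identity, which gives~(a).
An arbitrary automorphism maps a plane to a translate of that plane, so it
agrees there with some $u \mapsto cu+v$. Now (a) gives~(b).

For (c), identify both codes with $\cU$, translate both cells to the origin, and
apply (b) to the cell. Uniqueness follows from (a). For (d), conjugation by the
isomorphism $\varphi$ preserves the set of automorphisms without fixed points,
which are the non-trivial translations. So $\varphi$ is additive. Conjugation
also preserves the stabilizer of $0$, so $\varphi(cu) = c'\varphi(u)$ for a
bijection $c \mapsto c'$ that is multiplicative and additive.
\end{Proof}

\begin{Lemma}
\label{lem:glue}
If $n \geq 4$ and all hyperplanes of a $(q+1,n,q)$-UDC are Pascal, then the code
is Pascal.
\end{Lemma}

\begin{Proof}
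See Sec.~\ref{sec:proof:glue}.
\end{Proof}

\section{Uniqueness of the Pascal Construction}
\label{sec:main}

\begin{Theorem}
\label{thm:main}
Let $b \geq 2$ be an integer, let $p$ be its least prime divisor, and let $\cU$
be a $(b+1,n,b)$-UDC.
\begin{itemize}
\item[(a)] If $b$ is even and $n \geq 5$, or if $b$ is odd and $n > p(b+1)$,
then $b$ is a prime power and $\cU$ is Pascal.
\item[(b)] If $b$ is even and $n = 4$, then $b$ is a power of $2$ and $\cU$ is
isomorphic to a twisted code.
\item[(c)] If $b$ is odd, $n \geq 3$, and at least one plane of $\cU$ is
Desarguesian, then $\cU$ is Pascal.
\end{itemize}
\end{Theorem}

\begin{Proof}
See Secs.~\ref{sec:count}--\ref{sec:even}. The idea is as follows. In a Pascal
code of characteristic $p$ and block length $p+1$, the $b+1$ polynomials that
span the lines of types $p\ve_\ell$ all lie in $\langle 1,\iX^p \rangle$. These
lines therefore form affine planes that are not cells. A congruence modulo $p$,
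combined with a second moment, shows that such planes are present in an
arbitrary code as soon as $p$ divides $b$ and $n$ is large. Projections along
their lines yield enough collineations of an ordinary plane to make it
Desarguesian. This produces the field, and the rest is done with the theorems of
Segre and Casse--Glynn and with Lemma~\ref{lem:glue}.
\end{Proof}

\begin{Example}
There is no $(13,4,12)$-UDC and no $(16,49,15)$-UDC, although the existence of
planes of orders $12$ and $15$ is undecided. For $n > 132$ every
$(12,n,11)$-UDC is Pascal, although the planes of order $11$ have not been
classified.
\end{Example}

Some remarks on the hypotheses of Th.~\ref{thm:main} are in order.

\begin{itemize}
\item For $b = 2^h \geq 8$ the bound $n \geq 5$ in (a) is best possible. If
$\sigma \neq 2$, for instance if $s = h-1$, then every hyperplane of
$\cQ_\sigma(\beta)$ contains planes of two different classes; see
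Lemma~\ref{lem:classes}. So neither this code nor its hyperplanes are Pascal.

\item Uniqueness of UDMs needs all $q+1$ channels. Let $3 \leq L \leq q$ and
$n \geq 3$, and take distinct $\beta_0,\ldots,\beta_{L-1},\gamma \in \PL$.
Modify the Pascal code with these $L$ channels as follows. For $k \geq 2$, the
first $k$ symbols of channel $0$ shall vanish when the message has a zero at
$\gamma$ and a zero of order at least $k-1$ at $\beta_0$. Counting zeros shows
that this gives UDMs. In the cell of type $(n-3)\ve_1$ through $0$, let
$\phi_\ell$ be the first symbol in channel $\ell$ and let $v_\ell$ span the line
of type $2\ve_\ell$. The quantity
\[
  \frac{\phi_1(v_0)\,\phi_2(v_1)\,\phi_0(v_2)}
       {\phi_2(v_0)\,\phi_0(v_1)\,\phi_1(v_2)}
\]
is invariant under linear isomorphisms. It equals $1$ for every choice of $L$
channels from a Pascal code. For the modified code it is a cross-ratio of
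$\beta_0,\gamma,\beta_1,\beta_2$, which is not $1$.
\end{itemize}

Call two lists of UDMs \emph{equivalent} if one arises from the other by
reordering and by replacing each $\matr{A}_\ell$ with
$\matr{C}_\ell \cdot \matr{A}_\ell \cdot \matr{B}$, where $\matr{B}$ is
invertible and the $\matr{C}_\ell$ are invertible and lower triangular. These
modifications are listed in~\cite{VG05}. The next result answers the question
raised there for $L = q+1$. The case $q = 2$ is due to Hofer and
Suzuki~\cite{HS}.

\begin{Corollary}
\label{cor:linear}
Let $q$ be a prime power and let $n \geq 2$.
\begin{itemize}
\item[(a)] If $q$ is odd, or $q \leq 4$, or $n \notin \{3,4\}$, then all
$(q+1,n,q)$-UDMs are equivalent to the Pascal matrices.
\item[(b)] If $q$ is even, then the $(q+1,4,q)$-UDMs are, up to equivalence, the
matrices of Ex.~\ref{ex:twisted}.
\item[(c)] Invertible $3 \times 3$ matrices $\matr{A}_0,\ldots,\matr{A}_q$ are
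UDMs if and only if their first rows form an oval in $\PG(2,q)$ and the first
two rows of each matrix span a tangent of this oval.
\end{itemize}
\end{Corollary}

\begin{Proof}
Part (c) restates the definition. In $\PG(2,2)$ and $\PG(2,4)$ every oval is a
conic, which settles $n = 3$ for $q \in \{2,4\}$. For these $q$ the only twisted
codes have $\sigma = 2$. The planes of a linear code are Desarguesian. So in all
other cases Th.~\ref{thm:main} gives an isomorphism onto a Pascal or twisted
code, the case $n = 2$ being trivial.

After a translation, this isomorphism is semilinear by
Lemma~\ref{lem:rigid}(d). Applying a field automorphism to the coefficients in
the target code only changes $\beta$, so we may assume that the isomorphism is
linear. It supplies $\matr{B}$. Finally, two invertible matrices whose first $k$
rows have the same kernel for every $k$ differ by a lower triangular factor on
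the left.
\end{Proof}

Recall that a \emph{$(0,s)$-sequence in base $b$} is a sequence
$z_0,z_1,\ldots$ in the $s$-dimensional unit cube such that, for all
$m,j \geq 0$, the points $z_i$ with $jb^m \leq i < (j+1)b^m$ form a
$(0,m,s)$-net in base $b$. Necessarily $s \leq b$, and $s = b$ is attained when
$b$ is a prime power~\cite{Faure,Nie}.

\begin{Corollary}
\label{cor:seq}
A $(0,b)$-sequence in base $b$ exists if and only if $b$ is a prime power. For
every such sequence there are an enumeration $\beta_0,\ldots,\beta_{b-1}$ of
$\GF{b}$ and an enumeration $u_0,u_1,\ldots$ of $\GF{b}[\iX]$ such that, for all
$i \neq j$,
\begin{itemize}
\item $\lfloor i/b^m \rfloor = \lfloor j/b^m \rfloor$ if and only if
$\deg(u_i-u_j) < m$;
\item the number of common leading digits of the $\ell$-th coordinates of $z_i$
and $z_j$ is the order of vanishing of $u_i-u_j$ at $\beta_\ell$.
\end{itemize}
\end{Corollary}

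\begin{Proof}
Let $\cU_n$ have the messages $i \in [b^n]$. Its first $b$ channels carry the
first $n$ digits of the coordinates of $z_i$. Its last channel carries the $n$
digits of $i$, starting with the most significant one. Then $\cU_n$ is a
$(b+1,n,b)$-UDC, and it is a hyperplane of $\cU_{n+1}$. By Th.~\ref{thm:main},
$b$ is a prime power and $\cU_n$ is Pascal for all large $n$. These codes have a
common plane, so a single $\beta$ serves for all of them, and we may take
$\beta_b = \infty$. By Lemma~\ref{lem:rigid}(c), an isomorphism
$\cU_n \to \cP_n(\beta)$ extends to an isomorphism
$\cU_{n+1} \to \cP_{n+1}(\beta)$. The union of a chain of such extensions is the
required map $i \mapsto u_i$.
\end{Proof}

\section{Conclusions}
\label{sec:concl}

Universally decodable codes with $b+1$ channels exist for all block lengths
precisely when $b$ is a prime power, and for large block lengths the Pascal code
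is the only one. Two problems are not solved here. First, we do not claim that
the bound $n > p(b+1)$ for odd $b$ is sharp. Reducing it to $n \geq 3$ would
show that every finite Laguerre plane of odd order is Miquelian, which is a
long-standing open problem. Secondly, let $b$ not be a prime power, and let
$q_0$ be the least of its maximal prime power divisors. Products of Pascal codes
give $q_0+1$ channels for every $n$, whereas Th.~\ref{thm:main} shows that at
most $b$ channels are possible for large $n$. We do not determine the exact
maximum.

\appendix

\section{Proofs}
\label{sec:proofs}

In this appendix $L = b+1$.

\subsection{Proof of Lemma~\ref{lem:glue}}
\label{sec:proof:glue}

Two hyperplanes of different types meet in a cell of dimension $n-2 \geq 2$, so
they have a plane in common. Hence all hyperplanes are isomorphic to
$\cP_{n-1}(\beta)$ for the same $\beta$. Put $\cP \defeq \cP_n(\beta)$.

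Fix a hyperplane $H$ of type $\ve_0$ and an isomorphism $f$ from $H$ onto a
hyperplane of type $\ve_0$ of $\cP$. Let $Z$ be a hyperplane of type $\ve_j$
with $j \neq 0$. By Lemma~\ref{lem:rigid}(c), the restriction of $f$ to
$Z \cap H$ extends uniquely to an isomorphism $f_Z$ from $Z$ onto the hyperplane
of type $\ve_j$ of $\cP$ that contains $f(Z \cap H)$. The maps $f_Z$ with $Z$ of
type $\ve_1$ combine to a bijection $\varphi$ from the code onto $\cP$.

Let $Z$ have type $\ve_1$ and let $Z'$ have type $\ve_j$ with $j \geq 2$. The
maps $f_Z$ and $f_{Z'}$ agree on $Z \cap Z' \cap H$, which has dimension
$n-3 \geq 1$. They therefore map $Z \cap Z'$ onto the same cell, and they agree
on $Z \cap Z'$ by Lemma~\ref{lem:rigid}(a). So $\varphi$ equals $f_{Z'}$ on
$Z'$. This shows that $\varphi$ maps each hyperplane of type $\ve_j$,
$j \neq 0$, isomorphically onto a hyperplane of that type.

Now repeat the construction, with a hyperplane of type $\ve_2$ in place of $H$
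and with the restriction of $\varphi$ in place of $f$. By uniqueness we obtain
the same maps on the hyperplanes of type $\ve_1$, and hence the same $\varphi$.
This time the conclusion covers $j = 0$. Thus $\varphi$ maps all hyperplanes
isomorphically onto hyperplanes. Since $\va(u,v) \neq \vect{0}$ exactly when $u$
and $v$ lie in a common hyperplane, $\varphi$ is an isomorphism.
\hfill$\square$

\subsection{A Counting Lemma}
\label{sec:count}

Let $\vy = (\vy_0,\ldots,\vy_b)$ be any list of words in $\Sigma^n$. For a type
$\vk$ with entries at most $n$, let $\cU(\vy,\vk)$ be the set of messages $u$
such that $\vx_\ell(u)$ and $\vy_\ell$ share their first $k_\ell$ symbols for
every $\ell$. Put $N(\vk) \defeq |\cU(\vy,\vk)|$. Then $N(\vk) \leq 1$ if
$|\vk| \geq n$. If $\vy$ is uniformly random, then
$\E N(\vk) = b^{n-|\vk|}$ for every $\vk$.

\begin{Lemma}
\label{lem:pencil}
If $|\vk| = n+2$ and all $k_\ell \geq 1$, then for every $\vy$
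\[
  \sum_{\ell \in [L]} N(\vk - \ve_\ell) = 1 + b\,N(\vk).
\]
\end{Lemma}

\begin{Proof}
Note that $k_\ell \leq n+2-b \leq n$. Suppose that $\cU(\vy,\vk-\ve_i)$ and
$\cU(\vy,\vk-\ve_j)$ are non-empty, where $i \neq j$. Both are contained in
$\cU(\vy,\vk-\ve_i-\ve_j)$, which consists of one message. This message then
lies in $\cU(\vy,\vk)$. So the left-hand side is $b+1$ if $N(\vk) = 1$, and it
is at most $1$ otherwise. In particular it never exceeds the right-hand side.
Both sides have expectation $(b+1)/b$, so they are equal for every $\vy$.
\end{Proof}

The next lemma is the heart of the proof. The device of raising a linear
relation to the $p$-th power is familiar from Hall's multiplier
theorem~\cite{Hall} and from Tijdeman's dilation theorem for
tilings~\cite{Tij}.

\begin{Lemma}
\label{lem:frob}
Let $p$ be a prime divisor of $b$. If $|\vk| = n+p+1$ and all $k_\ell \geq p$,
then for every $\vy$
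\[
  S \defeq \sum_{\ell \in [L]} N(\vk - p\ve_\ell) \in \{1,\, b+1\}.
\]
Hence, if two of the sets $\cU(\vy,\vk-p\ve_\ell)$ are non-empty, then all of
them are.
\end{Lemma}

\begin{Proof}
Note that $k_\ell \leq n+p+1-pb \leq n$. Consider
\[
  R \defeq \sum_{(\ell_1,\ldots,\ell_p) \in [L]^p}
  N(\vk - \ve_{\ell_1} - \cdots - \ve_{\ell_p}).
\]
Summing first over $\ell_p$ and using Lemma~\ref{lem:pencil}, we get
$R \equiv (b+1)^{p-1} \equiv 1 \pmod p$. On the other hand, the non-constant
tuples fall into orbits of size $p$ under cyclic shifts, and the summand is
constant on each orbit. So $R \equiv S \pmod p$. It follows that
$1 \leq S \leq b+1$ for every $\vy$.

Now let $\vy$ be uniformly random. Each term of $S$ is $0$ or $1$ and has mean
$1/b$, so $\E S = (b+1)/b$. Fix $i \neq j$ and put
$\vk' \defeq \vk - p\ve_i - p\ve_j$. Condition on the prefixes of $\vy$ of
lengths $k'_\ell$. Since $|\vk'| = n+1-p$, exactly $b^{p-1}$ messages have these
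prefixes. The term $N(\vk-p\ve_i) = N(\vk'+p\ve_j)$ now depends only on the next
$p$ symbols of $\vy_j$, and it has conditional mean $b^{p-1}/b^p = 1/b$. In the
same way $N(\vk-p\ve_j)$ depends only on the next $p$ symbols of $\vy_i$. So the
product of the two terms has mean $1/b^2$, and
$\E[S(S-1)] = (b+1)b/b^2 = (b+1)/b$. Therefore
\[
  \E\big[(S-1)(b+1-S)\big] = (b+1)(\E S - 1) - \E[S(S-1)] = 0.
\]
The expression $(S-1)(b+1-S)$ is non-negative, so it vanishes for every $\vy$.
\end{Proof}

\subsection{Frobenius Planes}
\label{sec:frobplanes}

Let $\cT_0,\ldots,\cT_b$ be partitions of a finite set into blocks of size $M$,
such that blocks of different partitions share at most one point. A
\emph{grid} is a subset of size $M^2$ that is a union of $\cT_\ell$-blocks for
every $\ell$. Two blocks of different partitions inside a grid share exactly one
point.

For distinct $i,j,m$ we say that \emph{$(i,j,m)$ closes} if the following holds.
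Whenever $u$ and $w$ lie in the same $\cT_i$-block, the $\cT_j$-block of $w$
meets the $\cT_m$-block of $u$.

\begin{Lemma}
\label{lem:grid}
If every ordering of $\{0,1,\ell\}$ closes, for every $\ell \geq 2$, then the
set is a disjoint union of grids.
\end{Lemma}

\begin{Proof}
For $B \in \cT_i$ and $j \neq i$, let $B^j$ be the union of the $\cT_j$-blocks
that meet $B$. It has $M^2$ points. If $(j,i,m)$ closes, then
$B^j \subseteq B^m$, and so $B^j = B^m$. For $B \in \cT_0$ the set
$K \defeq B^1$ thus equals $B^\ell$ for every $\ell \geq 2$. So it is a union of
$\cT_\ell$-blocks for every $\ell \geq 1$. Take a $\cT_1$-block $B' \subseteq K$.
Then $(B')^2 \subseteq K$, and comparing sizes gives $K = (B')^2 = (B')^0$.
Hence $K$ is also a union of $\cT_0$-blocks, so it is a grid. Every point lies
in such a grid. A grid equals $B^1$ for each of its $\cT_0$-blocks $B$, so
distinct grids are disjoint.
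\end{Proof}

Let $p$ be a prime divisor of $b$. A cell of dimension $p+1$ is partitioned, for
each $\ell$, into lines of relative type $p\ve_\ell$. Lines of different such
types share at most one message, because $2p \geq p+1$. We call a grid for these
partitions a \emph{Frobenius plane}. It is an affine plane of order $b$. We say
that the cell \emph{splits} if it is a disjoint union of Frobenius planes.

\begin{Lemma}
\label{lem:split}
Let $A \subseteq [L]$ have $p-1$ elements and put
$\ve_A \defeq \sum_{r \in A} \ve_r$. If $|\vd| = n-p-1$ and
\[
  \vd \geq \ve_A + p\sum_{\ell \geq 2} \ve_\ell,
\]
then every cell of type $\vd$ splits.
\end{Lemma}

\begin{Proof}
We verify the hypothesis of Lemma~\ref{lem:grid}. Let $(i,j,m)$ be an ordering
of $\{0,1,\ell\}$ and let $u \sim_{\vd+p\ve_i} w$. Define $\vy$ by
$\vy_m \defeq \vx_m(u)$ and $\vy_t \defeq \vx_t(w)$ for $t \neq m$. Put
$\vd' \defeq \vd - \ve_A$. Then $|\vd'| = n-2p$, so
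$\cU(\vy,\vd'+p\ve_j+p\ve_m)$ consists of a single message $v$.

For $r \in A$, put $\vk \defeq \vd' + \ve_r + p(\ve_i+\ve_j+\ve_m)$. Then
$|\vk| = n+p+1$. All entries of $\vk$ are at least $p$, because
$0,1 \in \{i,j,m\}$. From $\vd'+\ve_r \leq \vd$ and $u \sim_{\vd+p\ve_i} w$ we
obtain
\[
  w \in \cU(\vy,\vk-p\ve_m) \qquad\text{and}\qquad u \in \cU(\vy,\vk-p\ve_j).
\]
By Lemma~\ref{lem:frob}, the set
$\cU(\vy,\vk-p\ve_i) = \cU(\vy,\vd'+\ve_r+p\ve_j+p\ve_m)$ is non-empty. Its
element can only be $v$.

This holds for every $r \in A$, so $v \in \cU(\vy,\vd+p\ve_j+p\ve_m)$. Since
$u \sim_{\vd} w$, it follows that $v \sim_{\vd+p\ve_j} w$ and
$v \sim_{\vd+p\ve_m} u$. So $(i,j,m)$ closes.
\end{Proof}

For $p = 2$ no condition on the type is needed. The reason is the parity
argument by which Qvist~\cite{Qvist} showed that an oval in a plane of even
order has a nucleus. The statement is known in the language of Laguerre planes,
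and we include the proof.

\begin{Lemma}
\label{lem:spliteven}
If $b$ is even and $p = 2$, then every cell of dimension $3$ splits.
\end{Lemma}

\begin{Proof}
We work inside the cell. Two distinct messages then satisfy
$|\va(u,v)| \in \{0,2\}$. Fix $w$, and let $F$ be the union of the lines of
types $2\ve_\ell$, $\ell \in [L]$, through $w$. Then $|F| = b^2$.

We claim that every line $\Lambda$ of type $\ve_i+\ve_j$, $i \neq j$, meets $F$.
If $w$ lies in the plane of type $\ve_i$ that contains $\Lambda$, then $\Lambda$
meets the line of type $2\ve_i$ through $w$. The same holds for $j$. Otherwise,
for each of the $b-1$ channels $\ell \neq i,j$, exactly one $v \in \Lambda$
satisfies $v \sim_{\ve_\ell} w$. As $b-1$ is odd, some $v \in \Lambda$ agrees
with $w$ in an odd number of channels. This forces $\va(v,w) = 2\ve_\ell$ for
some $\ell$, and the claim follows.

There are $b^2$ lines of type $\ve_i+\ve_j$, so each of them contains exactly
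one element of $F$. Hence two distinct elements of $F$ agree in at most one
channel.

Now let $i,j,m$ be distinct and let $u \sim_{2\ve_i} w$. Let $v$ be the message
with $v \sim_{2\ve_j} w$ and $v \sim_{\ve_m} u$. Both $u$ and $v$ lie in $F$, so
either $u = v$ or $\va(u,v) = 2\ve_m$. Thus $(i,j,m)$ closes, and
Lemma~\ref{lem:grid} applies.
\end{Proof}

\subsection{Finding a Desarguesian Plane}
\label{sec:desargues}

The grids in the next lemma are derivable nets, and their structure is known
from work of Johnson~\cite{Johnson} and others. We prove directly what we need.

\begin{Lemma}
\label{lem:derivable}
Let $Y$ be a cell of dimension $p+2$ all of whose hyperplanes split. Let
$\cT_\ell$ be the partition of $Y$ into planes of relative type $p\ve_\ell$.
\begin{itemize}
\item[(a)] $Y$ is a disjoint union of grids, each of size $b^4$.
\item[(b)] Let $B \in \cT_i$ and $B' \in \cT_j$ lie in the same grid, and let
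$m \neq i,j$. The projection $B \to B'$ along the blocks of $\cT_m$ is an
isomorphism of planes that preserves every direction.
\item[(c)] All blocks are Desarguesian planes. In particular, $b$ is a prime
power.
\end{itemize}
\end{Lemma}

\begin{Proof}
We work inside $Y$. Blocks of different partitions share at most one message,
since $2p \geq p+2$. Two distinct messages $u,w$ in a $\cT_i$-block lie on a
line of type $p\ve_i+\ve_r$ for a unique $r$. We call $r$ the direction of the
pair. That line lies in a Frobenius plane $\Phi$ of a hyperplane of type
$\ve_r$. For every $\ell$, the lines of $\Phi$ of type $p\ve_\ell+\ve_r$ are
lines of direction $r$ in $\cT_\ell$-blocks.

(a) For distinct $i,j,m$, the line of $\Phi$ of type $p\ve_j+\ve_r$ through $w$
meets the line of $\Phi$ of type $p\ve_m+\ve_r$ through $u$. So all triples
close, and Lemma~\ref{lem:grid} applies.

(b) Let $C \neq C'$ be $\cT_m$-blocks in one grid. For $u \in C$ and
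$j \neq m$, let $u_j$ be the point of $C'$ in the $\cT_j$-block of $u$. It
suffices to show that the direction of the pair $(u,u_j)$ depends neither on $u$
nor on $j$.

Suppose that $(u,u_j)$ has direction $r$, and let $\Phi$ be the corresponding
Frobenius plane. It contains the line $\Lambda \subseteq C$ of direction $r$
through $u$, and the line $\Lambda' \subseteq C'$ of direction $r$ through
$u_j$. For $v \in \Lambda$ and $j' \neq m$, the line of $\Phi$ of type
$p\ve_{j'}+\ve_r$ through $v$ meets $\Lambda'$. The intersection is $v_{j'}$, so
$(v,v_{j'})$ has direction $r$ too. Thus the direction is a function $r(u)$ of
$u$ alone, and it is constant on the line of direction $r(u)$ through $u$. Any
two lines of $C$ with different directions meet. Hence $r(u)$ is constant on
$C$.

(c) By symmetry it is enough to consider $C \in \cT_0$. Let $w \in C$ and let
$D$ be the $\cT_2$-block of $w$. For $\ell \neq 0,2$, let $\delta_\ell$ be the
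projection $C \to D$ along $\cT_1$, followed by the projection $D \to C$ along
$\cT_\ell$. By (b), $\delta_\ell$ is a collineation of $C$ that fixes $w$ and
preserves every direction.

If $u \in C \setminus \{w\}$, then its image in $D$ lies outside $C$. So the
blocks through this image meet $C$ in distinct points. The $b-1$ points
$\delta_\ell(u)$ are therefore distinct, and they are all the points other than
$w$ on the line through $w$ and $u$. By (G1) in Sec.~\ref{sec:geometry}, the
plane $C$ is Desarguesian.
\end{Proof}

\subsection{Proof of Theorem~\ref{thm:main} for Odd $b$}
\label{sec:odd}

The following lemma is the theorem of Chen and Kaerlein~\cite{CK} on Laguerre
planes. We derive it in our notation from Segre's theorem.

\begin{Lemma}
\label{lem:CK}
Let $q$ be odd. A $(q+1,3,q)$-UDC that has a Desarguesian plane is Pascal.
\end{Lemma}

\begin{Proof}
Let $H$ be the Desarguesian plane. Name the channels by the elements of $\PL$ in
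such a way that $H$ has type $\ve_\infty$ and is identified with the Pascal code
of polynomials of degree at most $1$. For $t \in \GF{q}$, rename the first
symbol of channel $t$ so that it equals $g(t)$ for all $g \in H$. Each message
$u$ now defines a function $f_u : \GF{q} \to \GF{q}$, where $f_u(t)$ is the
first symbol in channel $t$. Since $q \geq 3$, the map $u \mapsto f_u$ is
injective.

If $u \notin H$, then the graph of $f_u$ meets every non-vertical line in at
most two points. Adding the point at infinity of the vertical lines gives an
oval, and the line at infinity is one of its tangents. By (G2) the oval is a
conic, so $f_u$ is a quadratic polynomial. By counting, we can identify the
messages with all polynomials of degree at most $2$.

Let $t \in \GF{q}$. The planes of type $\ve_t$ are the cosets of
$\langle \iX-t,(\iX-t)^2 \rangle$. Let $\Pi$ be one of them. Its lines of
direction $t' \neq t,\infty$ are the cosets of
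$\langle (\iX-t)(\iX-t') \rangle$. So any two messages on a line of direction
$t$ or $\infty$ differ by a multiple of $\iX-t$ or by a multiple of $(\iX-t)^2$.
It follows that each such line is a coset of $\langle \iX-t \rangle$ or of
$\langle (\iX-t)^2 \rangle$. Cosets of different kinds meet, so each of the two
parallel classes consists of cosets of one kind. The line $H \cap \Pi$ has
direction $\infty$ and is a coset of $\langle \iX-t \rangle$. Hence the lines of
type $\ve_t+\ve_\infty$ are the cosets of $\langle \iX-t \rangle$, and those of
type $2\ve_t$ are the cosets of $\langle (\iX-t)^2 \rangle$.

A plane of type $\ve_\infty$ is thus invariant under adding multiples of any
$\iX-t$, so it is a coset of $\langle 1,\iX \rangle$. Its remaining parallel
class, of type $2\ve_\infty$, consists of the cosets of $\langle 1 \rangle$. All
cells are now those of the Pascal code.
\end{Proof}

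We first prove part (c) of the theorem. By Lemma~\ref{lem:CK}, a
three-dimensional cell that contains a Desarguesian plane is Pascal, and then
all its planes are Desarguesian. The chains of Sec.~\ref{sec:udc} show that all
planes of $\cU$ are Desarguesian. So all three-dimensional cells are Pascal.
Lemma~\ref{lem:glue} and induction on the dimension show that $\cU$ is Pascal.

For part (a), assume that $n > p(b+1)$. Choose $A \subseteq [L]$ with
$|A| = p-1$. The type $\ve_A + p\sum_{\ell \geq 2}\ve_\ell$ has size
$pb-1 \leq n-p-2$. So there is a type
$\vc \geq \ve_A + p\sum_{\ell \geq 2}\ve_\ell$ with $|\vc| = n-p-2$. By
Lemma~\ref{lem:split}, all hyperplanes of a cell of type $\vc$ split. By
Lemma~\ref{lem:derivable}, $b$ is a prime power and $\cU$ has a Desarguesian
plane. Part (c) completes the proof.
\hfill$\square$

\subsection{Proof of Theorem~\ref{thm:main} for Even $b$}
\label{sec:even}

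Let $n = 4$. By Lemma~\ref{lem:spliteven} we can apply
Lemma~\ref{lem:derivable} with $p = 2$ and $Y = \cU$. So $b = q$ is a power of
$2$, and $\cU$ is a single grid.

Choose $C \in \cT_1$ and $D \in \cT_0$. Identify $C$ with
$\cP_2(\alpha) = U$ for a suitable $\alpha$, so that direction $r$ is spanned by
$\xi_r$ in the notation of Ex.~\ref{ex:twisted}. Identify $D$ with $C$ by
projection along $\cT_2$. To a message assign the polynomial $g + g'\iY$, where
$g \in U$ is its projection to $C$ along $\cT_0$, and $g' \in U$ is its
projection to $D$ along $\cT_1$. This assignment is a bijection onto the message
space of Ex.~\ref{ex:twisted}.

By Lemma~\ref{lem:derivable}(b), a $\cT_j$-block with $j \geq 2$ is the graph of
a collineation that preserves all directions. So it has an equation
$g' = \mu g + g_0$ with $\mu \in \GF{q} \setminus \{0\}$ and $g_0 \in U$. Two
such graphs meet in exactly one point if and only if their values of $\mu$
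differ. Hence $\mu = \mu_j$ depends only on $j$, and the $\mu_j$ are distinct.
The $\cT_j$-blocks are therefore the cosets of $U\eta_j$, where
$\eta_0 \defeq \iY$, $\eta_1 \defeq 1$, and $\eta_j \defeq 1+\mu_j\iY$ for
$j \geq 2$. The zeros of the $\eta_j$ define a bijection
$\lambda : [L] \to \PL$.

Projections preserve directions, so the lines of type $\ve_r+2\ve_j$ are the
cosets of $\langle \xi_r\eta_j \rangle$. A hyperplane of type $\ve_r$ is thus
invariant under adding elements of $U\eta_r$ and of $\xi_r W$. By size it is a
coset of $\xi_r W + U\eta_r$. We have shown that the cells of types $\ve_\ell$,
$2\ve_\ell$, and $3\ve_\ell$ are the cosets of the spaces~\eqref{eq:flag}.

By universal decodability, any four of the evaluations at the points
$(\alpha_\ell,\lambda_\ell)$ are linearly independent. By Lemma~\ref{lem:CG}
below, separate M\"obius transformations of $\iX$ and $\iY$ make
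$\lambda = \alpha^\sigma$. So $\cU$ is isomorphic to a twisted code, which
proves part (b).

\begin{Lemma}
\label{lem:classes}
The following statements hold in $\cQ_\sigma(\beta)$.
\begin{itemize}
\item[(i)] The planes of type $2\ve_j$ have class $[\beta]$.
\item[(ii)] For fixed $j$, the lines of types $\ve_j+2\ve_\ell$, $\ell \in [L]$,
through a given message span a Frobenius plane. With its directions indexed by
$\ell$, this plane has class $[\beta]$.
\item[(iii)] If a plane of type $\ve_i+\ve_j$, $i \neq j$, has class $[\beta]$,
then $\sigma = 2$.
\end{itemize}
\end{Lemma}

\begin{Proof}
The planes in (i) are the cosets of $U\eta_j$, with direction $\ell$ spanned by
$\xi_\ell\eta_j$. The planes in (ii) are the cosets of $\xi_j W$, with direction
$\ell$ spanned by $\xi_j\eta_\ell$. Their class is $[\beta^\sigma] = [\beta]$.

For (iii) we may assume that $h \geq 2$, $\beta_i = 0$, and $\beta_j = \infty$.
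The plane through the origin is $\{f_1\iX+f_2\iY\}$. Its direction $\ell$ is
given by $f_1/f_2 = \beta_\ell^{\sigma-1}$, including the cases
$\beta_\ell \in \{0,\infty\}$. The map $t \mapsto t^{\sigma-1}$ fixes $0$, $1$,
and $\infty$. If it lies in $\mathrm{P\Gamma L}_2(q)$, it is therefore a field
automorphism. Then $2^s-1 \equiv 2^e \pmod{q-1}$ for some $e \in [h]$. Both
sides lie between $1$ and $q-2$, so they are equal, and $s = 1$.
\end{Proof}

Finally, let $n \geq 5$. Work inside a five-dimensional cell and fix a message
$w$ in it. Let $Y_r$ be the hyperplane of type $\ve_r$ through $w$. By part (b),
$Y_r$ is isomorphic to some $\cQ_{\sigma_r}(\beta^{(r)})$.

Let $r \neq r'$. The Frobenius plane spanned by the lines of types
$\ve_r+\ve_{r'}+2\ve_\ell$ through $w$ lies in both $Y_r$ and $Y_{r'}$. So
$[\beta^{(r)}] = [\beta^{(r')}]$ by Lemma~\ref{lem:classes}(ii). Next consider
the plane of type $2\ve_r+\ve_{r'}$ through $w$. Relative to $Y_{r'}$ it has
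type $2\ve_r$, so by (i) its class is $[\beta^{(r')}] = [\beta^{(r)}]$. Relative
to $Y_r$ it has type $\ve_r+\ve_{r'}$, so $\sigma_r = 2$ by (iii).

Every four-dimensional cell of $\cU$ arises as such a $Y_r$, and is therefore
Pascal. Lemma~\ref{lem:glue} and induction on the dimension prove part (a).
\hfill$\square$

\section{Results from Finite Geometry}
\label{sec:geometry}

An \emph{oval} is a set of $q+1$ points of $\PG(2,q)$, no three of which are
collinear. Besides the fundamental theorem of affine geometry, we use the
following results.

\begin{itemize}
\item[(G1)] Suppose that in a finite affine plane, for all distinct collinear
points $w,u,u'$, some collineation preserves every direction, fixes $w$, and
maps $u$ to $u'$. Then the plane is the affine plane over a finite field. This
is the classical coordinatization theorem~\cite[Ch.~II]{Artin} together with
Wedderburn's theorem. (The translations required in~\cite{Artin} exist by
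counting. For order $b \geq 3$ the collineations that preserve every direction
form a group of order $b^2(b-1)$, and exactly $b^2-1$ of them have no fixed
point. For $b = 2$ the plane is unique.)

\item[(G2)] (Segre~\cite{Segre}.) If $q$ is odd, then every oval in $\PG(2,q)$
is a non-degenerate conic.

\item[(G3)] (Casse and Glynn~\cite{CG}.) Let $q = 2^h \geq 4$. Every set of
$q+1$ points of $\PG(3,q)$, no four of which are coplanar, is projectively
equivalent to
\[
  \{(1,t,t^\sigma,t^{\sigma+1}) : t \in \GF{q}\} \cup \{(0,0,0,1)\}
\]
for some $\sigma = 2^s$ with $\gcd(s,h) = 1$. (For $q = 4$ this is trivial,
since the set is a projective frame.)
\end{itemize}

We identify $\PL \times \PL$ with a hyperbolic quadric in $\PG(3,q)$ by means of
$(x,y) \mapsto (1,x,y,xy)$. The set in (G3) is then the graph of
$t \mapsto t^\sigma$.

\begin{Lemma}
\label{lem:CG}
Let $q = 2^h$, and let $\theta$ be a permutation of $\PL$ whose graph $\Gamma$
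has no four coplanar points. Then there are M\"obius maps $g,g'$ and a power
$\sigma = 2^s$, with $1 \leq s \leq h$ and $\gcd(s,h) = 1$, such that
$g'(\theta(t)) = g(t)^\sigma$ for all $t$.
\end{Lemma}

\begin{Proof}
For $q = 2$ every permutation is a M\"obius map, so let $q \geq 4$. Call a line
through $P \in \Gamma$ \emph{special} if no plane containing it contains two
further points of $\Gamma$. Each generator of the quadric contains exactly one
point of $\Gamma$, and a plane through a generator meets the quadric in that
generator and one other. So both generators through $P$ are special.

There is no third special line through $P$. To see this, project from $P$. The
other points of $\Gamma$ give a set $\Gamma'$ of $q$ points in $\PG(2,q)$, no
three of them collinear. A special line gives a point that lies on no secant of
$\Gamma'$. Suppose that $E_1,E_2,E_3$ are three such points. Through each point
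of $\Gamma'$ pass exactly two lines that are not secants, so each point of
$\Gamma'$ is collinear with two of the $E_i$. Each line $E_iE_j$ contains at
most one point of $\Gamma'$. This gives $q \leq 3$, a contradiction.

Thus the quadric is the union of the special lines of $\Gamma$. The same is true
for the graph of $t \mapsto t^\sigma$, so the projectivity given by (G3) maps
the quadric to itself. Such a projectivity acts by a M\"obius map on each
factor, possibly followed by the exchange of the factors. The exchange replaces
$s$ by $h-s$, which is again coprime to $h$.
\end{Proof}

\end{document}
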